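\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}

\title[Measurable colourings of symmetric spaces]{Measurable colourings of symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study colourings of a symmetric space of noncompact type in which points of the same colour avoid a prescribed set of distances. We show that, in every dimension and every rank, and for every set of distances, a finite colouring can be replaced by a Lebesgue measurable one with no additional colours. This was previously known for the hyperbolic plane. The proof rests on an averaging theorem for discontinuous unitary representations of solvable Lie groups. As applications, we show that the chromatic number of hyperbolic $n$-space is lower semicontinuous in the forbidden distance, that it is at least the chromatic number of $\RR^n$ when the distance is small, and that radial positive definite functions on these spaces are automatically continuous away from the origin.
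\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Riemannian manifold and let $D$ be a set of positive real numbers. A colouring of $X$ \emph{avoids} $D$ if no two points of the same colour lie at a distance belonging to $D$. The least number of colours in such a colouring is the \emph{chromatic number} $\chi(X,D)$. Requiring the colour classes to be Lebesgue measurable gives the \emph{measurable chromatic number} $\chi_m(X,D)$. Either number is $\infty$ if finitely many colours do not suffice. To find $\chi(\RR^2,\{1\})$ is the Hadwiger--Nelson problem.

The two numbers have traditionally been studied by different means. By the theorem of de Bruijn and Erd\H{o}s \cite{dBE}, a lower bound for $\chi$ amounts to the existence of a finite configuration of points. For $\chi_m$ one can also use density points \cite{Falconer} and harmonic analysis \cite{BDOV}, and these have often given better bounds. The relationship between the two was first examined by Sz\'ekely \cite{Szekely}. They can differ, even on a homogeneous space. On the unit circle, with a forbidden angle that is an irrational multiple of $\pi$, two colours suffice, but ergodicity rules out a measurable $2$-colouring.

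In Euclidean space the question has just been settled. OpenAI \cite{OpenAI} showed that an arbitrary colouring of the plane gives rise to a measurable one in which almost no unit segment is monochromatic, and deduced that five colours do not suffice. The equality $\chi=\chi_m$ was then proved by Davies \cite{Davies} in dimension at least four, and by Koshelev, Kupavskii and Voronov \cite{KKV} in dimension three.

The problem in negative curvature was proposed by Kahle and developed by Kloeckner \cite{Kloeckner}. For the hyperbolic plane $\HH^2$, DeCorte and Golubev \cite{DG} proved that $\chi_m(\HH^2,\{d\})\ge 6$ for large $d$, and asked about higher dimensions. Exoo and Ismailescu \cite{EI} found a finite $5$-chromatic configuration for one value of $d$. Very recently, the equality $\chi(\HH^2,\{d\})=\chi_m(\HH^2,\{d\})$ was proved in \cite{HP}. That is the closest predecessor of the present paper, which settles the question for all symmetric spaces of noncompact type.

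We begin with the class of spaces to which the argument applies.

\begin{definition}\label{def:dil}
A \emph{dilation solvmanifold} is a connected, simply connected, solvable Lie group whose Lie algebra has a one-dimensional non-central ideal, equipped with a left-invariant Riemannian metric of non-positive sectional curvature.
\end{definition}

Every symmetric space of noncompact type is isometric to one of these (Proposition \ref{prop:examples}). This includes the real, complex and quaternionic hyperbolic spaces, the octonionic hyperbolic plane, and the spaces of higher rank, such as $\operatorname{SL}_n(\RR)/\operatorname{SO}(n)$.

\begin{theorem}\label{thm:main}
Let $X$ be a symmetric space of noncompact type, or more generally a dilation solvmanifold. Then for every $D\subset(0,\infty)$,
\[
\chi(X,D)=\chi_m(X,D).
\]
\end{theorem}

The measurable colouring that we produce avoids $D$ at every pair of points, with no exceptional set. It follows from the theorem that every lower bound for $\chi_m(X,D)$, such as the spectral bound of \cite{BDOV}, is witnessed by a finite subset of $X$. We prove a more general statement, in which each pair of colours has its own forbidden distances (Theorem \ref{thm:transfer}).

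The outline of the proof is that of \cite{OpenAI}: one averages a colouring over an amenable group, and then discards the discontinuous part of the resulting unitary representation. The concluding steps, in which a random field is sampled and then corrected using density points, are carried out for $\HH^2$ in \cite{HP}. The difficulty is to show that the discarded part contributes nothing at the forbidden distances. This is the content of the following theorem, which is the main new ingredient.

\begin{theorem}[Theorem \ref{thm:average}]
Let $B$ be a dilation solvmanifold, and let $\pi$ be a unitary representation of $B$ as an abstract group. Let $w$ be orthogonal to all vectors with continuous orbit map. If $U$ is a non-empty open piece of a sphere centred at the identity, then $0$ lies in the closed convex hull of $\pi(U)w$.
\end{theorem}

In \cite{OpenAI}, the corresponding step is a rigidity theorem for rotation-invariant measures on the dual of the algebraic plane. We use the dilations of a single normal line instead. The rest of the group is handled by a general convexity argument, and for this reason the dimension, the rank and the structure of the nilradical play no role.

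Kloeckner \cite{Kloeckner} asked whether $\chi(\HH^2,\{d\})$ tends to $\chi(\RR^2,\{1\})$ as $d\to 0$, and whether it is always at least as large. We obtain the lower bound for small $d$ in every dimension. We do not prove the matching upper bound.

\begin{theorem}[Theorem \ref{thm:lsc}]
Let $n\ge 2$. The function $d\mapsto\chi(\HH^n,\{d\})$ is lower semicontinuous on $(0,\infty)$. Furthermore, $\chi(\HH^n,\{d\})\ge\chi(\RR^n,\{1\})$ for all sufficiently small $d$.
\end{theorem}

This is not apparent from the definition, since a finite configuration need not deform when $d$ changes. As an example, the bound $\chi(\RR^3,\{1\})\ge7$ of \cite{KKV} now gives $\chi(\HH^3,\{d\})\ge 7$ for small $d$.

The averaging theorem also has a consequence which does not involve colourings. Crum \cite{Crum} proved that a \emph{measurable} radial positive definite function on $\RR^n$, $n\ge2$, is continuous away from the origin. For our spaces, no hypothesis of measurability is needed.

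\begin{theorem}[Theorem \ref{thm:pd}]
Every radial positive definite function on a dilation solvmanifold is the sum of a continuous one and a non-negative multiple of the indicator function of the origin.
\end{theorem}

Two natural extensions are not addressed here. One is to spaces of compact type, such as the round $2$-sphere, where there is no transitive solvable group of isometries. The other is to forbid, in higher rank, values of the vector-valued distance rather than the Riemannian one. The spheres for that distance are not hypersurfaces, and the argument of Section \ref{sec:average} does not apply to them.

\section{Notations}

Throughout the paper, $B$ is a dilation solvmanifold with identity $e$. We fix a one-dimensional non-central ideal of its Lie algebra, and write $Z$ for the corresponding connected subgroup. Since $B$ is simply connected and solvable, $Z$ is a closed normal subgroup isomorphic to $\RR$, and we identify it with $\RR$. Conjugation $z\mapsto bzb^{-1}$ is then multiplication by a positive number $\delta(b)$. The homomorphism
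\[
\delta:B\to\RR_{>0}
\]
is continuous and trivial on $Z$. As the ideal is not central, we may fix a one-parameter subgroup $(a_t)$ of $B$ with $\delta(a_t)=\exp(t)$.

For $d\ge0$, write
\[
S_d=\{s\in B:\dist(e,s)=d\}.
\]
The points at distance $d$ from $b$ are exactly the points $bs$ with $s\in S_d$.

On a Lie group, \emph{measurable} and \emph{null} refer to the completed Haar measure class. We write $\cconv$ for the closed convex hull. We assume the axiom of choice.

By a \emph{representation} we mean a homomorphism into the unitary group of a complex Hilbert space. It is not assumed to be continuous or measurable, and the Hilbert space need not be separable.

\section{Preliminaries}

We first check that Definition \ref{def:dil} covers the spaces of interest.

\begin{proposition}\label{prop:examples}
Every symmetric space of noncompact type is isometric to a dilation solvmanifold. So is its product with a Euclidean space.
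\end{proposition}

\begin{proof}
Such a space is simply connected and non-positively curved, and the solvable group $AN$ of an Iwasawa decomposition acts on it simply transitively by isometries \cite[Chapters V and VI]{Helgason}. Let $\lambda$ be the largest restricted root in the ordering that defines $N$. The root space $\mathfrak g_\lambda$ commutes with $\mathfrak n$, and $\mathfrak a$ acts on it through the non-zero functional $\lambda$. Any line in $\mathfrak g_\lambda$ is therefore a non-central ideal of $\mathfrak a\oplus\mathfrak n$. It remains one after taking the product with $\RR^r$.
\end{proof}

The metric of $B$ is complete and real-analytic. By the Cartan--Hadamard theorem, the Riemannian exponential map at $e$ is an analytic diffeomorphism. Thus $b\mapsto\dist(e,b)^2$ is analytic. Since $\dim B\ge2$, each $S_d$ with $d>0$ is a compact connected analytic hypersurface.

\begin{lemma}\label{lem:sphere}
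Let $d>0$, let $U\subset S_d$ be non-empty and relatively open, and suppose that $Uh\subset S_d$ for some $h\in B$. Then $\delta(h)=1$. If in addition $h\in Z$, then $h=e$.
\end{lemma}

\begin{proof}
The analytic function $s\mapsto\dist(e,sh)^2-d^2$ vanishes on $U$, hence on the connected manifold $S_d$. So $S_dh\subset S_d$, and all positive powers of $h$ lie in the compact set $S_d^{-1}S_d$. Both assertions follow.
\end{proof}

Next, let $\pi$ be a representation of a topological group $G$ on $\Hcal$. A vector $v$ is \emph{continuous} if $g\mapsto\pi(g)v$ is continuous in norm; it is enough to check this at the identity. The continuous vectors form a closed invariant subspace $\Hcal_c$. We write $P$ for the orthogonal projection onto $\Hcal_c$, which commutes with $\pi$. The following fact is in the spirit of de Leeuw and Glicksberg \cite{dLG}.

\begin{lemma}\label{lem:convex}
For every $v\in\Hcal$ and every neighbourhood $W$ of the identity in $G$, we have $Pv\in\cconv\pi(W)v$.
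\end{lemma}

\begin{proof}
By shrinking $W$ we can make $\pi(W)Pv$ as close to $Pv$ as we wish. It therefore suffices to treat the case $Pv=0$.

Let $C_W=\cconv\pi(W)v$, and let $v_W$ be its element of least norm. By convexity,
\begin{equation}\label{eq:least}
\|u-v_W\|^2\le\|u\|^2-\|v_W\|^2\qquad(u\in C_W).
\end{equation}
As $W$ shrinks, $\|v_W\|$ increases to a limit $M\le\|v\|$. By \eqref{eq:least}, the net $(v_W)$ is Cauchy. Its limit $u$ has norm $M$ and lies in every $C_W$.

Given $W$, choose a neighbourhood $W'$ with $W'W'\subset W$. For $g\in W'$ we have $\pi(g)u\in\pi(g)C_{W'}\subset C_W$. Applying \eqref{eq:least} to $u$ and to $\pi(g)u$ gives
\[
\|\pi(g)u-u\|\le2\left(M^2-\|v_W\|^2\right)^{1/2}.
\]
The right side tends to $0$ as $W$ shrinks, so $u\in\Hcal_c$. But $C_W\subset\Hcal_c^\perp$, so $u=0$.
\end{proof}

Finally, we recall the spectral theory of representations of $\RR$; see \cite[Chapter 4]{Folland}. Let $\Gamma$ be the compact group of all homomorphisms from $\RR$ to the unit circle, and let $m$ be its Haar probability measure. The continuous homomorphisms form a $\sigma$-compact subset $\Gamma_c$. A finite Radon measure $\nu$ on $\Gamma$ is determined by its Fourier transform
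\[
\widehat\nu(z)=\int_\Gamma\gamma(z)\,d\nu(\gamma),\qquad z\in\RR.
\]
We need three standard facts.
\begin{enumerate}
\item[(F1)] The function $\widehat m$ is the indicator function of $\{0\}$.
\item[(F2)] A positive measure $\nu$ is carried by $\Gamma_c$ if and only if $\widehat\nu$ is continuous. This follows from Bochner's theorem and dominated convergence.
\item[(F3)] If a complex measure $\nu$ is absolutely continuous with respect to $m$, then $\widehat\nu$ vanishes outside a countable set. This is the Riemann--Lebesgue lemma, the dual of $\Gamma$ being $\RR$ with the discrete topology.
\end{enumerate}
The group $\RR_{>0}$ acts on $\Gamma$ by $(r\gamma)(z)=\gamma(z/r)$. This action preserves both $\Gamma_c$ and $m$.

Now let $\pi$ be a representation of $B$. There is a regular projection-valued measure $E$ on $\Gamma$ such that $\pi(z)=\int\gamma(z)\,dE(\gamma)$ for $z\in Z$. Write $\mu_{v,v'}=\langle E(\cdot)v,v'\rangle$ and $\mu_v=\mu_{v,v}$. Comparing Fourier transforms, we find
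\begin{equation}\label{eq:equivariant}
\mu_{\pi(b)v}=\delta(b)_*\mu_v\qquad(b\in B).
\end{equation}
The $2\times2$ matrix formed from $\mu_v,\mu_{v,v'},\mu_{v',v},\mu_{v'}$ is positive semidefinite on every Borel set. Hence its density with respect to $\nu=\mu_v+\mu_{v'}$ is positive semidefinite almost everywhere. It follows that $\mu_{v,v'}\ll\mu_{v'}$, and that
\begin{equation}\label{eq:hellinger}
|\langle v,v'\rangle|\le\int_\Gamma\left(\frac{d\mu_v}{d\nu}\,\frac{d\mu_{v'}}{d\nu}\right)^{1/2}d\nu.
\end{equation}

\section{Dilations of singular measures}\label{sec:singular}

Let $\Mcal$ be the set of finite positive Radon measures on $\Gamma$ which give no mass to $\Gamma_c$ and are singular with respect to $m$. In this section we show that a vector whose spectral measure lies in $\Mcal$ can be averaged away by arbitrarily small dilations. It is important that the conclusion depends on the group elements only through their images under $\delta$.

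\begin{proposition}\label{prop:singular}
Let $\pi$ be a representation of $B$, let $v$ be a vector with $\mu_v\in\Mcal$, and let $\epsilon,\eta>0$. Then there are distinct $t_1,\dots,t_J\in(-\eta,\eta)$ and weights $\lambda_j\ge0$ of sum $1$ such that:
\begin{enumerate}
\item $\sum_j\lambda_j^2<\epsilon^2$;
\item whenever $r>0$ and $h_1,\dots,h_J\in B$ satisfy $\delta(h_j)=r\exp(t_j)$, we have
\[
\Bigl\|\sum_j\lambda_j\pi(h_j)v\Bigr\|<\epsilon.
\]
\end{enumerate}
\end{proposition}

The proof uses the Hilbert space of square roots of measures, a device going back to Kakutani \cite{Kakutani}. Let $\Kcal$ consist of the symbols $f\sqrt\nu$, with $\nu\in\Mcal$ and $f\in L^2(\nu)$, subject to the identification
\[
f\sqrt\nu=f\,(d\nu/d\nu')^{1/2}\sqrt{\nu'}\qquad\text{when }\nu\ll\nu'.
\]
Any countable family in $\Mcal$ is absolutely continuous with respect to a single member of $\Mcal$. So any countable subset of $\Kcal$ lies in one $L^2(\nu)$, and this makes $\Kcal$ a Hilbert space.

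To $\xi=f\sqrt\nu$ we attach the measure $|\xi|^2=|f|^2\nu\in\Mcal$. By the Cauchy--Schwarz inequality, the total variation norm satisfies
\begin{equation}\label{eq:tv}
\bigl\||\xi|^2-|\xi'|^2\bigr\|\le(\|\xi\|+\|\xi'\|)\,\|\xi-\xi'\|.
\end{equation}
Since $\Mcal$ is invariant under $\RR_{>0}$, push-forward defines a representation $\rho$ of $\RR_{>0}$ on $\Kcal$. It satisfies $\rho(r)\sqrt\nu=\sqrt{r_*\nu}$ and $|\rho(r)\xi|^2=r_*|\xi|^2$.

\begin{lemma}\label{lem:nocontinuous}
The representation $\rho$ has no non-zero continuous vector.
\end{lemma}

\begin{proof}
Let $\xi$ be continuous and put $\nu=|\xi|^2$. By \eqref{eq:tv}, for every $z\in\RR$,
\[
|\widehat\nu(z/r)-\widehat\nu(z)|\le\|r_*\nu-\nu\|\longrightarrow0\qquad(r\to1).
\]
Thus $\widehat\nu$ is continuous at every $z\neq0$.

Let $\tau$ be the representation of $\RR$ on $L^2(\nu)$ in which $\tau(z)$ is multiplication by $\gamma\mapsto\gamma(z)$. Write the constant function $1$ as $u+w$, where $u$ is continuous for $\tau$ and $w$ is orthogonal to the continuous vectors. Then
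\[
\widehat\nu(z)=\langle\tau(z)u,u\rangle+\psi(z),\qquad\psi(z)=\langle\tau(z)w,w\rangle,
\]
and so $\psi$ is continuous away from $0$. By Lemma \ref{lem:convex}, applied to $\tau(z)w$, we have $0\in\cconv\psi(z+W)$ for every neighbourhood $W$ of $0$. Therefore $\psi(z)=0$ for all $z\ne0$.

By (F1) and (F2), it follows that $\nu=|u|^2\nu+\|w\|^2m$, where the first summand is carried by $\Gamma_c$. Since $\nu\in\Mcal$, both summands vanish. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:singular}]
Put $\xi=\sqrt{\mu_v}$. By Lemmas \ref{lem:convex} and \ref{lem:nocontinuous}, there is a finitely supported probability measure $\lambda'$ on $(-\eta/2,\eta/2)$ with
\[
\Bigl\|\int\rho(\exp t)\,\xi\,d\lambda'(t)\Bigr\|<\epsilon.
\]
Let $\lambda$ be the convolution of $\lambda'$ with the uniform measure on a set of more than $\epsilon^{-2}$ points of $(-\eta/2,\eta/2)$. Since $\rho$ is unitary, the displayed bound also holds for $\lambda$. Let $t_j$ be the atoms of $\lambda$ and $\lambda_j$ their masses. Each $\lambda_j$ is less than $\epsilon^2$, which gives (1).

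For (2), equations \eqref{eq:equivariant} and \eqref{eq:hellinger} give
\[
|\langle\pi(h_j)v,\pi(h_l)v\rangle|\le\langle\rho(r\exp t_j)\xi,\rho(r\exp t_l)\xi\rangle=\langle\rho(\exp t_j)\xi,\rho(\exp t_l)\xi\rangle.
\]
Multiplying by $\lambda_j\lambda_l$ and summing, we obtain
\[
\Bigl\|\sum_j\lambda_j\pi(h_j)v\Bigr\|^2\le\Bigl\|\sum_j\lambda_j\rho(\exp t_j)\xi\Bigr\|^2<\epsilon^2.\qedhere
\]
\end{proof}

\section{Averaging over a piece of a sphere}\label{sec:average}

We now show that the neighbourhood in Lemma \ref{lem:convex} can be replaced by a piece of a sphere.

\begin{theorem}\label{thm:average}
Let $\pi$ be a representation of $B$ on $\Hcal$, and let $w\in\Hcal_c^\perp$. Let $d>0$, and let $U\subset S_d$ be non-empty and relatively open. Then $0\in\cconv\pi(U)w$.
\end{theorem}

The plan is to take a weighted finite set in $B$ and slide it onto $S_d$ along the cosets of $Z$. The spectral measure of $w$ has three parts. The part on $\Gamma_c$ is barely affected by the sliding. The singular part is controlled by Proposition \ref{prop:singular}, whatever the sliding does. The absolutely continuous part is made small by the sliding itself.

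\begin{proof}
We may assume that $\|w\|\le1$. Fix $\epsilon>0$.

\emph{Step 1: decomposition of $w$.} Take the Lebesgue decomposition, with respect to $m$, of the restriction of $\mu_w$ to $\Gamma\setminus\Gamma_c$. Let $N\subset\Gamma\setminus\Gamma_c$ be an $m$-null Borel set carrying the singular part. Put
\[
w_1=E(\Gamma_c)w,\qquad w_2=E(N)w,\qquad w_3=w-w_1-w_2.
\]
Then $\mu_{w_2}\in\Mcal$, while $\mu_{w_3}\ll m$ and $\|w_3\|\le1$. By (F2), the vector $w_1$ is continuous for the restriction of $\pi$ to $Z$. Also by (F2), every $v\in\Hcal_c$ satisfies $E(\Gamma_c)v=v$, so that $\langle w_1,v\rangle=\langle w,v\rangle=0$. Thus $w_1\in\Hcal_c^\perp$.

\emph{Step 2: sliding onto the sphere.} There is a point $s_0\in U$ at which the curve $s_0Z$ is transverse to $S_d$. Otherwise the left-invariant vector field generating $Z$ would be tangent to $U$ everywhere. Its flow would then give a non-empty open $U'\subset U$ and a non-trivial $z\in Z$ with $U'z\subset U$, contrary to Lemma \ref{lem:sphere}.

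By the inverse function theorem, there are an open neighbourhood $U_0\subset U$ of $s_0$ and a symmetric open neighbourhood $Z_0$ of the identity in $Z$ such that $(s,z)\mapsto sz$ is an analytic diffeomorphism from $U_0\times Z_0$ onto an open set $O\subset B$. We take $Z_0$ so small that $\|\pi(z)w_1-w_1\|<\epsilon$ for all $z\in Z_0$. Define
\[
\sigma:O\to U_0,\qquad\sigma(sz)=s.
\]
This map is analytic and open, and $\sigma(b)\in bZ_0$. Consequently
\begin{equation}\label{eq:slide}
\delta(\sigma(b))=\delta(b)\quad\text{and}\quad\|\pi(\sigma(b))w_1-\pi(b)w_1\|<\epsilon\qquad(b\in O).
\end{equation}
Choose a connected open neighbourhood $V$ of $s_0$ in $B$, and a neighbourhood $W$ of $e$, such that $VWW\subset O$.

\emph{Step 3: the weighted set.} Apply Proposition \ref{prop:singular} to $w_2$, with $\eta$ so small that $a_t\in W$ for $|t|<\eta$. This provides numbers $t_j$ and weights $\lambda_j$. The vector $\sum_j\lambda_j\pi(a_{t_j})w_1$ lies in $\Hcal_c^\perp$. By Lemma \ref{lem:convex}, there are finitely many $b_i\in W$ and weights $\beta_i\ge0$ of sum $1$ such that
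\begin{equation}\label{eq:w1}
\Bigl\|\sum_{i,j}\beta_i\lambda_j\pi(b_ia_{t_j})w_1\Bigr\|<\epsilon.
\end{equation}
For $g\in V$, define
\[
s_{ij}(g)=\sigma(gb_ia_{t_j})\in U,\qquad T(g)=\sum_{i,j}\beta_i\lambda_j\,\pi(s_{ij}(g)).
\]
By \eqref{eq:slide} and \eqref{eq:w1}, we have $\|T(g)w_1\|<2\epsilon$. For fixed $i$ we have $\delta(s_{ij}(g))=\delta(gb_i)\exp(t_j)$, so part (2) of Proposition \ref{prop:singular} applies to the sum over $j$. Averaging over $i$ gives $\|T(g)w_2\|<\epsilon$. Both bounds hold for every $g\in V$.

\emph{Step 4: the choice of $g$.} Fix $i$, fix $j\ne l$, and put $a=a_{t_j-t_l}$. The element $s_{ij}(g)$ is congruent to $gb_ia_{t_j}$ modulo the normal subgroup $Z$. Hence
\[
s_{il}(g)^{-1}s_{ij}(g)=z(g)\,a
\]
for an analytic function $z:V\to Z$.

This function is not constant. If it were, the left side would equal a fixed $h\in B$, with $\delta(h)=\exp(t_j-t_l)\neq1$. The set $U'=\sigma(Vb_ia_{t_l})$ is non-empty and open in $S_d$, and we would have $U'h\subset S_d$. This contradicts Lemma \ref{lem:sphere}.

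Now put $v=\pi(a)w_3$, so that
\[
\langle\pi(s_{ij}(g))w_3,\pi(s_{il}(g))w_3\rangle=\langle\pi(z(g))v,w_3\rangle=\widehat{\mu}_{v,w_3}(z(g)).
\]
We have $\mu_{v,w_3}\ll\mu_{w_3}\ll m$. By (F3), the right side vanishes unless $z(g)$ lies in a certain countable set. Every level set of a non-constant analytic function on the connected manifold $V$ is null. So the inner product vanishes for almost every $g\in V$.

There are finitely many triples $(i,j,l)$. We may therefore choose $g\in V$ such that, for each $i$, the vectors $\pi(s_{ij}(g))w_3$ are pairwise orthogonal as $j$ varies. For this $g$,
\[
\|T(g)w_3\|\le\sum_i\beta_i\Bigl(\sum_j\lambda_j^2\Bigr)^{1/2}\|w_3\|<\epsilon.
\]
Altogether $\|T(g)w\|<4\epsilon$. Since $T(g)w$ is a convex combination of elements of $\pi(U)w$, the theorem follows.
\end{proof}

We will use the theorem in the following form.

\begin{corollary}\label{cor:coefficient}
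Let $\pi$ be a representation of $B$, let $v,v'\in\Hcal$, and let $d>0$. If $s\mapsto\langle\pi(s)v,v'\rangle$ is continuous on $S_d$, then
\[
\langle\pi(s)v,v'\rangle=\langle\pi(s)Pv,Pv'\rangle\qquad\text{for all }s\in S_d.
\]
\end{corollary}

\begin{proof}
The difference of the two sides is $\psi(s)=\langle\pi(s)(v-Pv),v'\rangle$, and it is continuous on $S_d$. By Theorem \ref{thm:average}, we have $0\in\cconv\psi(U)$ for every non-empty open $U\subset S_d$. Letting $U$ shrink to a point gives $\psi=0$.
\end{proof}

\section{From arbitrary colourings to measurable colourings}

In this section we prove a statement from which Theorem \ref{thm:main} follows. Given sets $D_{ij}\subset[0,\infty)$ for $1\le i,j\le k$, call a map $c:B\to\{1,\dots,k\}$ \emph{admissible for} $(D_{ij})$ if
\[
\dist(x,y)\notin D_{c(x)c(y)}\qquad\text{for all }x,y\in B.
\]

\begin{theorem}\label{thm:transfer}
Let $D_{ij}\subset(0,\infty)$, and let $\overline{D}_{ij}$ be the closure of $D_{ij}$ in $[0,\infty)$. If some map is admissible for $(D_{ij})$, then some measurable map is admissible for $(\overline{D}_{ij})$.
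\end{theorem}

We need a lemma that removes exceptional null sets. It is an instance of the translation-invariant liftings of A. and C. Ionescu Tulcea \cite{IT}; compare the density point argument in \cite{HP}.

\begin{lemma}\label{lem:round}
Let $G$ be a connected Lie group, and let $\Sigma_{ij}\subset G$ for $1\le i,j\le k$. Let $u_1,\dots,u_k$ be non-negative measurable functions on $G$ whose sum is $1$ almost everywhere. Suppose that for each $s\in\Sigma_{ij}$,
\[
u_i(b)\,u_j(bs)=0\qquad\text{for almost every }b\in G.
\]
Then there is a measurable map $c:G\to\{1,\dots,k\}$ such that $(c(b),c(bs))\ne(i,j)$ for every $b\in G$ and every $s$ in the closure of $\Sigma_{ij}$.
\end{lemma}

\begin{proof}
Partition $G$ into measurable sets $A_1,\dots,A_k$ with $u_i>0$ almost everywhere on $A_i$. Then $A_i\cap A_js^{-1}$ is null for $s\in\Sigma_{ij}$. For compact $K\subset G$, the measure of $K\cap A_i\cap A_js^{-1}$ depends continuously on $s$, by the continuity of translation in $L^1_{\mathrm{loc}}$. Hence $A_i\cap A_js^{-1}$ is null for all $s$ in the closure of $\Sigma_{ij}$.

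Give $G$ a right-invariant Riemannian metric. The measurable sets of density one at the identity are non-empty and closed under finite intersections, so they all belong to some ultrafilter $\Ucal$ on $G$. No null set belongs to $\Ucal$, since its complement does. Define $c(b)$ to be the unique $i$ with $A_ib^{-1}\in\Ucal$.

If $b$ is a density point of $A_i$, then $A_ib^{-1}$ has density one at the identity, and $c(b)=i$. By the Lebesgue density theorem, $c=i$ almost everywhere on $A_i$, so $c$ is measurable. Finally, if $c(b)=i$ and $c(bs)=j$, then $\Ucal$ contains
\[
A_ib^{-1}\cap A_j(bs)^{-1}=(A_i\cap A_js^{-1})\,b^{-1}.
\]
This set is then not null, so $s$ is not in the closure of $\Sigma_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
The admissible maps form a non-empty closed subset $\Omega$ of the compact space $\{1,\dots,k\}^B$. The group $B$ acts on $\Omega$ by the homeomorphisms $(b\cdot c)(x)=c(b^{-1}x)$. Being solvable, $B$ is amenable as a discrete group, so it preserves a Radon probability measure on $\Omega$. Let $\pi$ be the representation on $L^2(\Omega)$ given by $(\pi(b)F)(c)=F(b^{-1}\cdot c)$.

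Let $f_i$ be the indicator function of the event $c(e)=i$. Then $\pi(b)f_i$ is the indicator function of the event $c(b)=i$. By admissibility, $\langle\pi(s)f_j,f_i\rangle$ vanishes identically on $S_d$ whenever $d\in D_{ij}$. In particular it is continuous there. Putting $g_i=Pf_i$, Corollary \ref{cor:coefficient} gives
\begin{equation}\label{eq:orth}
\langle\pi(s)g_j,g_i\rangle=0\qquad(s\in S_d,\ d\in D_{ij}).
\end{equation}
By Lemma \ref{lem:convex}, each $g_i$ is a limit of convex combinations of indicator functions, so $g_i\ge0$. Moreover $\sum_ig_i=P1=1$.

The map $b\mapsto\pi(b)g_i$ is continuous and $B$ is second countable. So for each $p\ge1$ this map can be approximated uniformly, within $2^{-p}$, by a Borel map taking countably many of its values. Each approximation defines a non-negative jointly measurable function on $B\times\Omega$. For each fixed $b$, these functions converge almost surely as $p\to\infty$. Let $G_i$ be their pointwise limit, taken to be $0$ where no finite limit exists. Then $G_i$ is non-negative and jointly measurable, and $G_i(b,\cdot)$ represents $\pi(b)g_i$ for every $b$.

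Choose a countable dense subset $\Sigma_{ij}$ of $\bigcup_{d\in D_{ij}}S_d$. By \eqref{eq:orth}, for every $s\in\Sigma_{ij}$ and $b\in B$,
\[
\int_\Omega G_i(b,\omega)\,G_j(bs,\omega)\,d\omega=\langle\pi(bs)g_j,\pi(b)g_i\rangle=0.
\]
Also $\sum_iG_i(b,\cdot)=1$ almost surely for every $b$. There are only countably many conditions. By Tonelli's theorem, there is an $\omega\in\Omega$ for which the functions $u_i=G_i(\cdot,\omega)$ satisfy the hypotheses of Lemma \ref{lem:round}.

Since the exponential map is a homeomorphism, the closure of $\Sigma_{ij}$ is the union of the $S_d$ with $d\in\overline D_{ij}$. The map supplied by the lemma is therefore admissible for $(\overline D_{ij})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:examples}, we may take $X=B$. Clearly $\chi\le\chi_m$. If $\chi(B,D)=k$ is finite, apply Theorem \ref{thm:transfer} with $D_{ii}=D$, and with $D_{ij}$ empty for $i\ne j$.
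\end{proof}

The passage to closures gives a theorem of Steinhaus type for arbitrary colourings.

\begin{corollary}
In any finite colouring of $B$, some colour class realises all sufficiently small distances.
\end{corollary}

\begin{proof}
Let $D_{ii}$ be the set of positive distances missed by the $i$-th class, and let $D_{ij}$ be empty for $i\neq j$. If $0\in\overline D_{ii}$ for every $i$, then no map is admissible for $(\overline D_{ij})$, as one sees by taking $x=y$. This contradicts Theorem \ref{thm:transfer}.
\end{proof}

\section{Radial positive definite functions}

Call a function $\varphi:[0,\infty)\to\RR$ \emph{positive definite on} $B$ if the matrix $\bigl(\varphi(\dist(x_i,x_j))\bigr)$ is positive semidefinite for every finite family of points $x_i\in B$.

\begin{theorem}\label{thm:pd}
Let $\varphi$ be positive definite on $B$. Then $\varphi=\varphi_0+\alpha\mathbf 1_{\{0\}}$, where $\alpha\ge0$, and where $\varphi_0$ is continuous and positive definite on $B$.
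\end{theorem}

\begin{proof}
The metric is left-invariant, so $b\mapsto\varphi(\dist(e,b))$ is a positive definite function on the abstract group $B$. By the Gelfand--Naimark--Segal construction, it equals $\langle\pi(b)v,v\rangle$ for some representation $\pi$ and some vector $v$. It is constant on each sphere. By Corollary \ref{cor:coefficient}, it therefore agrees with $\langle\pi(b)Pv,Pv\rangle$ for all $b\ne e$.

The latter function is thus continuous, positive definite and constant on spheres, and so it has the form $\varphi_0(\dist(e,b))$ with $\varphi_0$ as required. At $b=e$ the two functions differ by $\alpha=\|v-Pv\|^2$.
\end{proof}

\section{Varying the forbidden distance}

We conclude with real hyperbolic space $\HH^n$, of curvature $-1$ and dimension $n\ge2$.

\begin{theorem}\label{thm:lsc}
The function $d\mapsto\chi(\HH^n,\{d\})$ is lower semicontinuous on $(0,\infty)$, and
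\[
\liminf_{d\to0}\chi(\HH^n,\{d\})\ge\chi(\RR^n,\{1\}).
\]
\end{theorem}

As the values are integers, the second assertion is equivalent to the one made in the introduction.

It is convenient to fix the distance and vary the curvature. For $\kappa\ge0$, let $X_\kappa$ be $\RR^{n-1}\times\RR$ with the group law and left-invariant metric
\[
(x,t)(x',t')=(x+e^{\kappa t}x',\,t+t'),\qquad e^{-2\kappa t}|dx|^2+dt^2.
\]
Then $X_0=\RR^n$. For $\kappa>0$, the map $(x,t)\mapsto(\kappa x,e^{\kappa t})$ identifies $X_\kappa$ with the upper half-space model of $\HH^n$, and it multiplies distances by $\kappa$. Hence $\chi(X_\kappa,\{1\})=\chi(\HH^n,\{\kappa\})$.

By the distance formula in the upper half-space, the points $(x,t)$ and $(x',t')$ are at distance $1$ in $X_\kappa$ if and only if $|t-t'|\le1$ and $|x-x'|=\Phi_\kappa(t,t')$, where
\[
\Phi_\kappa(t,t')^2=2e^{\kappa(t+t')}\,\frac{\cosh\kappa-\cosh\kappa(t-t')}{\kappa^2}.
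\]
At $\kappa=0$ this is to be read as $1-(t-t')^2$. On the strip $|t-t'|<1$, the function $\Phi_\kappa$ is positive and is smooth jointly in $(\kappa,t,t')$. Differentiating, we find
\begin{equation}\label{eq:mixed}
\frac{\partial^2\Phi_\kappa}{\partial t\,\partial t'}=\left(\frac{\sinh\kappa}{\kappa}\right)^2\frac{e^{2\kappa(t+t')}}{\Phi_\kappa^3}>0.
\end{equation}
This allows us to apply the following estimate.

\begin{theorem}[H\"ormander \cite{Hormander}; see also {\cite[Chapter IX, \S1]{Stein}}]\label{thm:hormander}
Let $\theta\in C_c^\infty(\RR^2)$, and let $\Phi$ be real and smooth near the support of $\theta$, with $\partial_t\partial_{t'}\Phi\ne0$ there. Then for $y\in\RR$, the operator on $L^2(\RR)$ with kernel $\theta(t,t')e^{iy\Phi(t,t')}$ has norm at most $C(1+|y|)^{-1/2}$. The constant $C$ is uniform over compact smooth families of such phases.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
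Suppose that $\kappa_p\to\kappa\ge0$, where $\kappa_p>0$ and $\chi(X_{\kappa_p},\{1\})\le k$ for all $p$. We must show that $\chi(X_\kappa,\{1\})\le k$.

By Theorem \ref{thm:main}, each $X_{\kappa_p}$ has a measurable $k$-colouring avoiding distance $1$. Let $u_{1,p},\dots,u_{k,p}$ be the indicator functions of its classes. After passing to a subsequence, $u_{i,p}\to u_i$ in the weak-$*$ topology of $L^\infty(\RR^n)$, where $u_i\ge0$ and $\sum_iu_i=1$.

Fix a colour $i$, a compact set $K\subset\RR^n$, and a non-negative $\theta\in C_c^\infty(\RR^2)$ supported in the strip $|t-t'|<1$. Let $d\omega$ be the uniform probability measure on the unit sphere of $\RR^{n-1}$, which consists of two points when $n=2$. For real $F\in L^2(\RR^n)$, put
\[
Q_\kappa(F)=\int\theta(t,t')\,F(x,t)\,F\bigl(x+\Phi_\kappa(t,t')\omega,\,t'\bigr)\,dx\,dt\,dt'\,d\omega.
\]
Let $F_p=\mathbf 1_Ku_{i,p}$ and $F=\mathbf 1_Ku_i$. The colourings avoid distance $1$, so $Q_{\kappa_p}(F_p)=0$. We claim that $Q_\kappa(F)=0$.

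Taking the Fourier transform in $x$ gives
\[
Q_\kappa(F)=\int_{\RR^{n-1}}\bigl\langle T_{\kappa,\xi}\widehat F(\xi,\cdot),\widehat F(\xi,\cdot)\bigr\rangle\,d\xi,
\]
where $T_{\kappa,\xi}$ is the operator on $L^2(\RR)$ with kernel $\theta(t,t')\int e^{2\pi i\,\Phi_\kappa(t,t')\,\xi\cdot\omega}\,d\omega$. By \eqref{eq:mixed} and Theorem \ref{thm:hormander},
\[
\|T_{\kappa,\xi}\|\le C\int(1+|\xi\cdot\omega|)^{-1/2}\,d\omega,
\]
and the same bound holds for all the $\kappa_p$. The right side tends to $0$ as $|\xi|\to\infty$. The functions $F_p$ are bounded in $L^2$. So the region $|\xi|>R$ contributes to $Q_\kappa(F)$ and to $Q_{\kappa_p}(F_p)$ an amount which tends to $0$ as $R\to\infty$, uniformly in $p$.

For fixed $R$, the contribution of the region $|\xi|\le R$ to $Q_{\kappa_p}(F_p)$ has the form
\[
\int_{K\times K}L_{\kappa_p}(b,b')\,F_p(b)\,F_p(b')\,db\,db',
\]
where $L_\kappa(b,b')$ is jointly continuous in $(\kappa,b,b')$. The kernels $L_{\kappa_p}$ converge uniformly on $K\times K$, and $F_p\otimes F_p\to F\otimes F$ weakly. So this contribution converges to the corresponding one for $Q_\kappa(F)$. The claim follows.

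The integrand in $Q_\kappa(F)$ is non-negative. Letting $K$ and $\theta$ vary, we conclude that
\[
u_i(x,t)\,u_i\bigl(x+\Phi_\kappa(t,t+r)\omega,\,t+r\bigr)=0
\]
for almost every $(x,t,r,\omega)$ with $|r|<1$. Since $\Phi_\kappa(t,t+r)=e^{\kappa t}\Phi_\kappa(0,r)$, the second point here is the product $(x,t)s$ in $X_\kappa$, where $s=(\Phi_\kappa(0,r)\omega,r)$. By Fubini's theorem, there is a dense set of points $s$ in the unit sphere of $X_\kappa$ for which $u_i(b)u_i(bs)=0$ almost everywhere.

This holds for each $i$. Lemma \ref{lem:round}, applied to the Lie group $X_\kappa$, now gives a $k$-colouring which avoids distance $1$.
\end{proof}

\end{document}
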